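\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\widetilde m}
\newcommand{\tv}{\widetilde v}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Spontaneous symmetry breaking in the mean-field Bose gas with general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
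\maketitle

\begin{abstract}
We study Bogoliubov's quasi-averages for bosons on the three-dimensional unit torus, with pair potential $\eta^{-1}v$, a particle number of order $\eta$ and a temperature of order $\eta^{2/3}$. For every integrable superstable $v$, with no condition on the sign or the summability of its Fourier coefficients, we prove that the $U(1)$ symmetry is spontaneously broken exactly when the unperturbed Gibbs state is condensed, and we compute the quasi-average from a Hartree functional. The source needed to break the symmetry has strength $\eta^{-1/3}$, and the crossover is described by a ratio of Bessel functions. For $v\in L^{6/5}$, an optimal exponent, we find the order parameter throughout the critical window. Finally, we construct a smooth positive $v$ for which the squared quasi-average is strictly larger than the condensate density.
\end{abstract}

\setcounter{tocdepth}{2}
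\tableofcontents

\section{Introduction and main results}

\subsection{Quasi-averages and condensation}

There are two standard ways to detect order in a translation-invariant Bose gas. One asks whether the occupation $\langle a_0^*a_0\rangle$ of the zero momentum mode is macroscopic, which is Bose--Einstein condensation (BEC). The other is due to Bogoliubov \cite{Bog}. One couples $a_0+a_0^*$ to a source of strength $\lambda$, takes the macroscopic limit, and asks whether $\langle a_0\rangle_\lambda$ survives as $\lambda\to0$. If it does, the $U(1)$ symmetry is said to be spontaneously broken.

Following work of Ginibre \cite{Gin}, the two notions were compared by Lieb, Seiringer and Yngvason \cite{LSY05,LSY07} and by S\"ut\H{o} \cite{Suto}. In particular, it is shown in \cite{LSY05} that in a box $\Lambda$ of growing volume
\begin{equation}\label{eq:LSY}
\lim_{|\Lambda|\to\infty}\frac{\langle a_0^*a_0\rangle_{0}}{|\Lambda|}\le\lim_{\lambda\to0}\lim_{|\Lambda|\to\infty}\frac{|\langle a_0\rangle_\lambda|^2}{|\Lambda|}.
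\end{equation}
Whether positivity of the right-hand side forces positivity of the left-hand side is posed as an open problem in \cite{LSY07}. Condensation itself is known at positive temperature in the Gross--Pitaevskii limit \cite{DS20}, and a proof for dilute hard spheres in the thermodynamic limit has recently been announced in \cite{OAI}.

The closest earlier work is that of Deuchert, Nam and Napi\'orkowski \cite{DNN}. They treat the mean-field scaling at temperatures comparable to the critical one, for potentials with $0\le\hat v\in\ell^1$ and $\hat v(0)>0$. They prove that the analogues of the two sides of \eqref{eq:LSY} both equal the condensate fraction of an ideal gas. In their theorem $\lambda$ is fixed while the particle number diverges. At $\lambda=0$, and under somewhat stronger assumptions, the Gibbs state is described in detail in \cite{DNN2,DNR}.

The condition $0\le \hat v\in\ell^1$ excludes soft spheres and all unbounded potentials. Its role is to bound the interaction from below by a function of the particle number that is sharp for a constant density. For general $v$ no such bound is available, and the condensate need not be constant. This is familiar at zero temperature, where Hartree theory is known to hold for general interactions \cite{LNR}.

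In this paper we remove the condition on $\hat v$ and let $\lambda$ depend on the particle number. The equivalence of BEC and symmetry breaking turns out to hold for all integrable superstable potentials, whereas equality in the analogue of \eqref{eq:LSY} can fail. We also find the exact size of the source that breaks the symmetry, both in the condensed phase and at the critical point.

\subsubsection*{Notation}
The letters $c,C$ denote positive constants independent of $\eta$. We use $a\lesssim b$ for $a\le Cb$, $a\sim b$ for $a\lesssim b\lesssim a$, and $a\simeq b$ for $a=(1+o(1))b$. Moreover, $[x]_\pm=\max\{\pm x,0\}$. The entropy is $S(\cdot)$, and $S(\cdot,\cdot)$ is the relative entropy of two states or two probability measures. On $\mathbb C$, $\de z$ is Lebesgue measure divided by $\pi$.

\subsection{Fock space and Hamiltonian}

Let $\Lambda=(\mathbb R/\mathbb Z)^3$ and $\Lambda^*=2\pi\mathbb Z^3$, and let $\mathscr F$ be the bosonic Fock space over $L^2(\Lambda)$. We write $a_p$ for the annihilation operator of the mode $e^{ip\cdot x}$ and $\cN$ for the number operator. The Hamiltonian is
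\begin{equation}
\cH=\bigoplus_{n\ge0}\Big(\sum_{i=1}^n-\Delta_i+\frac1\eta\sum_{1\le i<j\le n}v(x_i-x_j)\Big).
\end{equation}
Throughout the paper, $v\in L^1(\Lambda)$ is real, even and \emph{superstable} \cite{Ruelle}. That is, there are $A,B>0$ such that
\begin{equation}\label{eq:super}
\sum_{1\le i<j\le n}v(x_i-x_j)\ge An^2-Bn\qquad\text{for all $n$ and almost all }(x_1,\dots,x_n).
\end{equation}
The case $n=2$ gives $v\ge-2B$, so $\cH$ is defined by its quadratic form. We put $\hat v(p)=\int v(x)e^{-ip\cdot x}\de x$ and
\[
D(f,g)=\iint f(x)v(x-y)g(y)\de x\de y,\qquad D(f)=D(f,f).
\]
Integrating \eqref{eq:super} against a product measure and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:Dpos}
D(|\phi|^2)\ge2A\|\phi\|_2^4\quad\text{for }\phi\in L^4(\Lambda),\qquad\text{and in particular}\quad\hat v(0)\ge 2A.
\end{equation}

Condition \eqref{eq:super} holds for the potentials of \cite{DNN}, by Lemma~2.1 there. It also holds for every $v\ge0$ that is bounded below by a positive constant near the origin, as one sees by cutting $\Lambda$ into small cubes. Examples are soft spheres and $|x|^{-s}$ with $s<3$. For continuous $v$, a finite partition function requires $D(|\phi|^2)\ge0$ for all $\phi$, and then $v+\eps$ satisfies \eqref{eq:super} for every $\eps>0$. Among continuous potentials, \eqref{eq:super} therefore omits only the boundary of the admissible class.

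\subsection{Gibbs states, condensation and symmetry breaking}

For $\beta>0$ and $\mu\in\mathbb R$, let $N=N(\beta,\mu)$ be the expectation of $\cN$ in the Gibbs state of $\cH-\mu\cN$ at inverse temperature $\beta$. As in \cite{DNN}, for $\lambda\in\mathbb R$ we denote by $\langle\cdot\rangle_\lambda$ the Gibbs expectation for
\begin{equation}
\cH-\mu\cN+\lambda N^{1/2}(a_0+a_0^*).
\end{equation}
Let $\gamma(p,q)=\langle a_q^*a_p\rangle_0$ be the one-particle density matrix at $\lambda=0$. We say that there is BEC if $\liminf_{\eta\to\infty}\|\gamma\|/N>0$, where $\|\gamma\|$ is the largest eigenvalue. We say that the symmetry is spontaneously broken if $\liminf_{\lambda\to0}\liminf_{\eta\to\infty}|\langle a_0\rangle_\lambda|^2/N>0$.

\subsection{The critical temperature and the Hartree functional}

The thermal cloud of the ideal gas holds at most about $\eta\varrho_{\rm c}$ particles. Subtracting its mean field from the chemical potential, we define
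\begin{equation}
\varrho_{\rm c}=\frac{\zeta(3/2)}{\eta(4\pi\beta)^{3/2}},\qquad m=\mu-\hat v(0)\varrho_{\rm c}.
\end{equation}
For $\mu>0$ we have
\[
m=\mu\big(1-(\beta_{\rm c}/\beta)^{3/2}\big),\qquad\beta_{\rm c}=\frac1{4\pi}\Big(\frac{\mu\eta}{\hat v(0)\zeta(3/2)}\Big)^{-2/3},
\]
and for $\mu\le0$ we set $\beta_{\rm c}=\infty$. All our results concern the limit
\begin{equation}\label{eq:limit}
\eta\to\infty,\qquad \lim\beta\eta^{2/3}\in(0,\infty),\qquad \mu\ge-C\eta^{2/3},\qquad m\to m_*\in[-\infty,\infty).
\end{equation}
Every sequence of parameters allowed in \cite{DNN} has a subsequence of this form. The limit $\kappa=\lim\beta/\beta_{\rm c}$ exists, and $\kappa>1$ is equivalent to $m_*>0$.

The condensate will be described by the Hartree functional
\begin{equation}
\cE_m(\phi)=\|\nabla\phi\|_2^2-m\|\phi\|_2^2+\tfrac12D(|\phi|^2),\qquad\phi\in H^1(\Lambda).
\end{equation}
Let $q_-$ and $q_+$ be the smallest and the largest value of $|\int\phi|$ among the minimizers of $\cE_{m_*}$, with $q_\pm=0$ if $m_*=-\infty$. Lemma~\ref{lem:Hartree} shows that
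\begin{equation}\label{eq:qpm}
q_-=q_+=0\quad\text{if }\kappa\le1,\qquad\qquad 0<q_-\le q_+<\infty\quad\text{if }\kappa>1.
\end{equation}
It also provides $m_0=m_0(v)>0$, with $m_0=\infty$ if $\hat v\ge0$, such that for $m_*<m_0$ all minimizers are constant and $q_\pm^2=[m_*]_+/\hat v(0)$.

\subsection{Main results}

We first record that the scaling is indeed of mean-field type.

\begin{proposition}[Expected number of particles]\label{prop:N}
In the limit \eqref{eq:limit} we have $N\sim\eta$. If $-\infty<m_*<m_0$, then $N/\eta=\varrho_{\rm c}+[m]_+/\hat v(0)+o(1)$.
\end{proposition}

Let $I_0,I_1$ be the modified Bessel functions and $\cI=I_1/I_0$. On $(0,\infty)$ the function $\cI(x)$ increases, $\cI(x)/x$ decreases, and $\cI(x)\sim\min\{1,x\}$.

\begin{theorem}[Symmetry breaking for general interactions]\label{thm:main}
Let $v\in L^1(\Lambda)$ be even and superstable, and consider the limit \eqref{eq:limit}.
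\begin{enumerate}[label=(\alph*)]
\item We have $\|\gamma\|=\langle a_0^*a_0\rangle_0$, and all limit points of $\|\gamma\|/\eta$ lie in $[q_-^2,q_+^2]$.
\item The quasi-averages are given by $q_+$:
\begin{equation}
\lim_{\lambda\to0}\,\limsup_{\eta\to\infty}\bigg(\Big|\frac{|\langle a_0\rangle_\lambda|^2}{\eta}-q_+^2\Big|+\Big|\frac{\langle a_0^*a_0\rangle_\lambda}{\eta}-q_+^2\Big|\bigg)=0 .
\end{equation}
Hence BEC, spontaneous symmetry breaking and the condition $\kappa>1$ are equivalent.
\item Let $\lambda=\lambda(\eta)\to0$ at any rate. If $\kappa\le1$, then $\langle a_0^*a_0\rangle_\lambda=o(\eta)$. If $\kappa>1$, then with $h=2\beta|\lambda|\sqrt{N\eta}$,
\begin{equation}\label{eq:crossover}
(1-o(1))\,q_-\cI(hq_-)\le\frac{|\langle a_0\rangle_\lambda|}{\sqrt\eta}\le(1+o(1))\,q_+\cI(hq_+).
\end{equation}
In particular, $|\langle a_0\rangle_\lambda|\sim N^{1/2}\min\{1,|\lambda|\eta^{1/3}\}$.
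\end{enumerate}
\end{theorem}

Suppose that $m_*<m_0$, which is automatic for $\hat v\ge0$. Then Proposition~\ref{prop:N} gives $q_\pm^2\eta/N\to n_0=[1-\kappa^{-3/2}]_+$, and parts (a) and (b) contain \cite[Theorem~1]{DNN}. If also $\kappa>1$, the two bounds in \eqref{eq:crossover} agree, and
\begin{equation}\label{eq:Bessel}
\frac{|\langle a_0\rangle_\lambda|}{N^{1/2}}\simeq\sqrt{n_0}\;\cI\big(2\beta N|\lambda|\sqrt{n_0}\big)\qquad\text{for every sequence }\lambda\to0 .
\end{equation}

The next theorem gives the order parameter also when it is not macroscopic. Let $\langle\cdot\rangle^{\Phi^4}_\lambda$ be the expectation for the probability density on $\mathbb C$ proportional to
\begin{equation}\label{eq:phi4}
\exp\Big(-\beta\Big(\frac{\hat v(0)}{2\eta}|w|^4-m|w|^2+\lambda N^{1/2}(w+\overline w)\Big)\Big).
\end{equation}

\begin{theorem}[Uniform asymptotics across the transition]\label{thm:crit}
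Let $v\in L^{6/5}(\Lambda)$ be even and superstable. Consider the limit \eqref{eq:limit} with bounded $\mu$, and let $\lambda=\lambda(\eta)$ be bounded. Assume either that $\kappa\le1$ and $\lambda\to0$, or that $\hat v\ge0$. Then
\begin{equation}\label{eq:uniform}
\langle a_0\rangle_\lambda\simeq\langle w\rangle_\lambda^{\Phi^4},\qquad\langle a_0^*a_0\rangle_\lambda\simeq\langle|w|^2\rangle_\lambda^{\Phi^4}.
\end{equation}
The exponent $6/5$ cannot be lowered. There is a potential with $v\ge1$ and $\hat v\ge0$, which lies in $L^r$ for all $r<6/5$, such that \eqref{eq:uniform} fails at $\beta=\beta_{\rm c}$, $\lambda=0$.
\end{theorem}

Our last result shows that the equality of the condensate density and the squared quasi-average, which holds for $\hat v\ge0$, does not extend to general $v$.

\begin{theorem}[Strict inequality]\label{thm:strict}
There is an even $v\in C^\infty(\Lambda)$ with $\frac12\le v\le1$ that has the following property. For every $\kappa>1$ there is a fixed $\mu>0$ such that, for $\beta=\kappa\beta_{\rm c}$,
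\[
0<\limsup_{\eta\to\infty}\frac{\langle a_0^*a_0\rangle_0}{\eta}<\lim_{\lambda\to0}\,\liminf_{\eta\to\infty}\frac{|\langle a_0\rangle_\lambda|^2}{\eta}.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item Theorem~\ref{thm:crit} identifies the critical window. Let $\kappa=1$ and $\mathcal A=\beta\mu N\sim\eta^{1/3}$. If $\mathcal A^{1/2}m/\mu\to s$ and $\mathcal A^{3/4}\lambda/\mu\to j$, then
\[
\mathcal A^{1/4}\frac{\langle a_0\rangle_\lambda}{N^{1/2}}\to\frac{\int x\,e^{-|x|^4/2+s|x|^2-2j\Re x}\de x}{\int e^{-|x|^4/2+s|x|^2-2j\Re x}\de x},
\]
which does not depend on $v$. The window is thus $|\beta/\beta_{\rm c}-1|\lesssim\eta^{-1/6}$, $|\lambda|\lesssim\eta^{-1/4}$. At $\beta=\beta_{\rm c}$ and for $\eta^{-1/4}\ll|\lambda|\ll1$ we get $|\langle a_0\rangle_\lambda|/N^{1/2}\simeq(|\lambda|/\mu)^{1/3}$.
\item At $\lambda=0$, a one-mode $\Phi^4$ theory for the condensate was used in a trial state in \cite{BDS}. It was derived in \cite{DNN2} for $v\ge0$ with $\hat v\ge0$ and $\sum_p(1+|p|)\hat v(p)<\infty$. Formulas like \eqref{eq:Bessel} and \eqref{eq:uniform} are familiar from the physics literature on finite-size scaling in $O(n)$ models \cite{FP,BZ}.
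\item All results concern the mean-field scaling. The question of \cite{LSY07} in the thermodynamic limit is not settled here. For $v\notin L^{6/5}$ we do not locate the critical window.
\end{itemize}
\end{remark}

\subsection{Organization of the article and strategy of proof}

In Section~\ref{sec:cnumber} we reduce the problem to an effective potential $W(z)$ for the zero mode. We use the $c$-number substitution of \cite{LSY05} together with the entropy inequality of \cite{DS20}, a combination that also appears in \cite{DNN}. The point here is that the substitution costs only $O(\beta)$ in relative entropy, which is small enough to resolve the crossover.

Section~\ref{sec:bounds} contains the bounds on $W$. The upper bound comes from a trial state. For the lower bound we measure the particle positions, which turns the free gas into a Poisson process whose intensity is the square of a Gaussian field. The argument behind Janson's inequality \cite{Janson} removes the Poisson fluctuations, and Talagrand's transport inequality \cite{Tal} removes the Gaussian ones. Neither step uses the sign of $\hat v$. For interactions with $\hat v\ge0$, the Gaussian coherent state representation is combined with relative entropy in \cite{Liang}, and an approximation by such a point process is obtained in \cite{DNR}.

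The main results are deduced in Section~\ref{sec:proofs}. Appendix~\ref{app} treats the Hartree functional and constructs the potential of Theorem~\ref{thm:strict}.

\section{Reduction to the zero momentum mode}\label{sec:cnumber}

We put $\alpha=\beta\eta$, so that $\eta\sim\alpha^3$ and $\beta\sim\alpha^{-2}$. Conjugation by $e^{i\pi\cN}$ changes the sign of $\lambda$, so we may assume that $t=-\lambda\sqrt{N/\eta}\ge0$. We write
\[
H_t=\cH-\mu\cN-t\sqrt\eta\,(a_0+a_0^*),\qquad Z_t=\tr e^{-\beta H_t},\qquad G_t=Z_t^{-1}e^{-\beta H_t}.
\]
Expectations in $G_t$ are denoted by $\langle\cdot\rangle$. As $H_t$ is real, so is $\langle a_0\rangle$.

\subsection{The reference gas and an a priori bound}

We choose an auxiliary parameter $\nu\ge0$. If $m_*$ is finite, $\nu$ is any constant. If $m_*=-\infty$, then $\nu=-\mu+O(1)$. In both cases $\mu+\nu$ is bounded. We split
\[
\cH-\mu\cN=K_++\nu a_0^*a_0+V,\qquad K_+=\sum_{p\ne0}(p^2+\nu)a_p^*a_p .
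\]
On the $n$-particle sector, $V$ is multiplication by $\eta^{-1}\sum_{i<j}v(x_i-x_j)-(\mu+\nu)n$. By \eqref{eq:super},
\begin{equation}\label{eq:Vlower}
V\ge A\cN^2/\eta-C\cN\ge-C\eta .
\end{equation}
Write $\mathscr F=\mathscr F_0\otimes\mathscr F_+$, where $\mathscr F_0$ belongs to the mode $p=0$. Let $G_+$ and $Z_+$ be the Gibbs state and the partition function of $K_+$ on $\mathscr F_+$. We set $c_0=0$ and
\[
c_p=\frac{1}{\eta\,(e^{\beta(p^2+\nu)}-1)}\ \ (p\ne0),\qquad\varrho=\sum_pc_p,\qquad\tm=\mu-\hat v(0)\varrho,\qquad b=\tm+\nu .
\]
From $e^x-1\ge xe^{x/2}$ we get $c_p\le e^{-\beta p^2/2}/(\alpha(p^2+\nu))$, and hence
\begin{equation}\label{eq:cnorms}
\|c\|_\infty\le\|c\|_2\lesssim\alpha^{-1},\qquad\|c\|_r\lesssim\alpha^{3/r-3}\quad\text{for }1\le r<3/2 .
\end{equation}
The modes with $\beta p^2\le1$ show that $\varrho\gtrsim1$. Thus $\varrho\sim1$ and $b$ is bounded.

If $m_*$ is finite, then
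\begin{equation}\label{eq:mtilde}
\varrho=\varrho_{\rm c}+O(\alpha^{-1}),\qquad\tm=m+O(\alpha^{-1}).
\end{equation}
For $\nu=0$ this follows by summing $\sum_{p\ne0}e^{-sp^2}=(4\pi s)^{-3/2}+O(\min\{1,s^{-3/2}\})$ over $s\in\{\beta,2\beta,\dots\}$. The general case follows from $|\partial_\nu\varrho|\le\alpha^{-1}\sum_{p\ne0}|p|^{-4}$.

Let $\omega_p$, $p\ne0$, be independent complex Gaussian variables with density $e^{-|z|^2}\de z$. Denote their joint law by $\bP$, and let
\[
\chi(x)=\sum_{p\ne0}\sqrt{c_p}\,\omega_pe^{ip\cdot x}.
\]
For $\phi\in L^2(\Lambda)$, let $\Omega_\phi\in\mathscr F$ be the coherent state with amplitude $\sqrt\eta\,\phi$. For $z\in\mathbb C$, let $\Pi_z$ be the projection in $\mathscr F_0$ onto the coherent state with amplitude $\sqrt\eta\,z$. A thermal state of one mode is a Gaussian average of coherent states, so
\begin{equation}\label{eq:Prep}
\Pi_z\otimes G_+=\bE\,|\Omega_{z+\chi}\rangle\langle\Omega_{z+\chi}| .
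\end{equation}
We have $\langle\Omega_\phi,V\Omega_\phi\rangle=\eta F(\phi)$, and we also introduce $F_0$:
\[
F(\phi)=\tfrac12D(|\phi|^2)-(\mu+\nu)\|\phi\|_2^2,\qquad F_0(\phi)=\tfrac12D(|\phi|^2)-b\|\phi\|_2^2 .
\]
Note that $F\ge-C$ by \eqref{eq:Dpos}, and that $\cE_{\tm}(\phi)=\|\nabla\phi\|_2^2+\nu\|\phi\|_2^2+F_0(\phi)$. For $\phi\in H^1$, Wick's rule gives
\begin{equation}\label{eq:Wick}
\bE F(\phi+\chi)=W_0+F_0(\phi)+\sum_{p,q}\hat v(q-p)\,c_p\,|\hat\phi(q)|^2 ,
\end{equation}
with the bounded constant
\begin{equation}\label{eq:W0}
W_0=\tfrac12\hat v(0)\varrho^2-(\mu+\nu)\varrho+\tfrac12\sum_p\hat v(p)(c*c)_p .
\end{equation}

\begin{lemma}\label{lem:apriori}
If $t$ is bounded, then $\langle\cN\rangle\lesssim\eta$. In particular $N\lesssim\eta$, so $t$ is bounded whenever $\lambda$ is.
\end{lemma}

\begin{proof}
The trial state $\Pi_0\otimes G_+$ and \eqref{eq:Wick} give $-\ln Z_t\le-\ln Z_++C\alpha$. By \eqref{eq:Vlower} we have $H_t\ge K_++a_0^*a_0+A\cN^2/\eta-C\cN-C\eta$. Applying the Gibbs variational principle for $K_++a_0^*a_0$ to the state $G_t$, we find
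\[
-\ln Z_t\ge-\ln Z_++\ln(1-e^{-\beta})+\beta\big(A\langle\cN\rangle^2/\eta-C\langle\cN\rangle-C\eta\big).
\]
The two bounds imply the claim.
\end{proof}

\subsection{The c-number substitution}

Let $H(z)$ be the operator on $\mathscr F_+$ obtained by restricting the quadratic form of $\cH-\mu\cN$ to the range of $\Pi_z\otimes1$. We define the effective potential $W$ by
\begin{equation}\label{eq:defW}
\tr_{\mathscr F_+}e^{-\beta H(z)}=Z_+\,e^{-\alpha(W_0+W(z))}.
\end{equation}
By gauge invariance, $W$ depends only on $|z|$. We set
\[
Z_t'=\eta Z_+e^{-\alpha W_0}\int e^{-\alpha(W(z)-2t\Re z)}\de z ,
\]
and we let $P_t$ be the probability measure with density proportional to this integrand. We compare it with the Husimi measure $\de Q_t=\eta\tr[(\Pi_z\otimes1)G_t]\de z$, which satisfies
\begin{equation}\label{eq:Husimi}
\langle a_0\rangle=\sqrt\eta\int z\de Q_t,\qquad\langle a_0^*a_0\rangle+1=\eta\int|z|^2\de Q_t .
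\end{equation}

\begin{proposition}[Accuracy of the substitution]\label{prop:cnumber}
If $t$ is bounded, then
\[
0\le\ln Z_t-\ln Z_t'\le C\beta(1+|\mu|)-S(Q_t,P_t).
\]
\end{proposition}

\begin{proof}
The first inequality is due to \cite{LSY05}. One computes $Z_t$ with the resolution of the identity $\eta\int\Pi_z\de z=1$ and an eigenbasis of $H(z)$, and applies Jensen's inequality to each diagonal matrix element.

For the second, let $\Gamma_z$ be the normalized state on $\mathscr F_+$ proportional to $\tr_{\mathscr F_0}[(\Pi_z\otimes1)G_t]$, and let $Q_t(z)$ be the density of $Q_t$. The entropy inequality \cite[Lemma~3.2]{DS20} reads, in our rescaled variable,
\[
S(G_t)\le\int S(\Gamma_z)\de Q_t-\int\ln\big(Q_t(z)/\eta\big)\de Q_t .
\]
Integration against the Husimi function puts $a_0$ and $a_0^*$ in anti-normal order. Restoring normal order, we get
\[
\int\tr[H(z)\Gamma_z]\de Q_t-\langle\cH-\mu\cN\rangle=-\mu+\frac1{2\eta}\iint v(x-y)\big(\langle(a_x+a_y)^*(a_x+a_y)\rangle+2\big)\de x\de y ,
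\]
where $a_x=\sum_pe^{ip\cdot x}a_p$. The right-hand side is at most $|\mu|+\|v\|_1(2\langle\cN\rangle+1)/\eta$, which is $\lesssim1+|\mu|$ by Lemma~\ref{lem:apriori}. We insert both facts into $-\ln Z_t=\beta\langle H_t\rangle-S(G_t)$ and use the Gibbs variational principle for each $H(z)$. This yields
\begin{align*}
-\ln Z_t+C\beta(1+|\mu|)&\ge\int\Big(-\ln\tr e^{-\beta H(z)}-2\alpha t\Re z+\ln\frac{Q_t(z)}\eta\Big)\de Q_t\\
&=S(Q_t,P_t)-\ln Z_t' .\qedhere
\end{align*}
\end{proof}

\section{Bounds for the effective potential}\label{sec:bounds}

From now on, $f$ denotes a function in $H^1(\Lambda)$ with $\int f=0$, and $k=\|\nabla f\|_2$. We put $\tv=v+2B\ge0$ and $g=\beta/\eta\sim\alpha^{-5}$. Our error terms are
\begin{gather*}
X=\sum_p\hat v(p)c_p,\qquad\theta=\sup_q\sum_p|\hat v(q-p)|c_p,\qquad\theta'=\sum_p|\hat v(p)|^2c_p,\\
\delta=\int\min\{\tv,g\tv^2\}+\sum_p|\hat v(p)|^2(c*c)_p+\alpha^{-3/2}.
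\end{gather*}
Note that $|X|\le\theta$ and $\theta'\le\|v\|_1\theta$.

\begin{lemma}\label{lem:errors}
We always have $\theta,\delta\to0$. If $v\in L^{6/5}$, then $\theta=o(\alpha^{-1/2})$ and $\delta=o(\alpha^{-1})$. If $v$ is smooth, then $\theta,\delta=O(\alpha^{-1})$.
\end{lemma}

\begin{proof}
The integral in $\delta$ tends to zero by dominated convergence, and it is $O(g)$ for bounded $v$. It equals
\[
g^{1/5}\int\tv^{6/5}\min\{(g\tv)^{-1/5},(g\tv)^{4/5}\},
\]
which is $o(g^{1/5})=o(\alpha^{-1})$ if $v\in L^{6/5}$.

By \eqref{eq:cnorms}, a summable part of $\hat v$ contributes $O(\alpha^{-1})$ to $\theta$ and $O(\alpha^{-2})$ to the sum in $\delta$. After removing finitely many coefficients, $\hat v$ is arbitrarily small in $\ell^\infty$. If $v\in L^{6/5}$, it is also arbitrarily small in $\ell^6$, by the Hausdorff--Young inequality. We conclude with H\"older's inequality and the bounds $\|c\|_1+\|c*c\|_1\lesssim1$ and $\|c*c\|_{3/2}\le\|c\|_{6/5}^2\lesssim\alpha^{-1}$.
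\end{proof}

\subsection{Upper bound for the effective potential}

\begin{proposition}[Upper bound]\label{prop:upper}
For all $z$ and $f$,
\[
W(z)\le\cE_{\tm}(z+f)+X|z|^2+\theta\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
As a trial state for $H(z)$ we take $G_+$ conjugated by the Weyl operator that shifts the field by $\sqrt\eta f$. The shift preserves the entropy, and it raises the expectation of $K_+$ by $\eta(k^2+\nu\|f\|_2^2)$. By \eqref{eq:Prep}, the expectation of $V$ is $\eta\,\bE F(z+f+\chi)$. Now use \eqref{eq:Wick}.
\end{proof}

\subsection{Comparison with a classical field}

If the particle positions are measured in $\Omega_\phi$, the outcome is a Poisson process with intensity $\eta|\phi|^2$. We denote its expectation by $\mathbf E_\phi$ and its number of points by $n$, and we regard $V$ as a function of the configuration.

\begin{lemma}\label{lem:measure}
For all $z$,
\begin{equation}\label{eq:measure}
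e^{-\alpha(W_0+W(z))}\le e^{-\alpha\nu|z|^2}\,\bE\,\mathbf E_{z+\chi}\,e^{-\beta V}.
\end{equation}
Moreover, for every $L>0$ there is $C_L$ such that, for large $\eta$ and all $z$,
\begin{equation}\label{eq:largez}
W(z)\ge(\nu+L)|z|^2-C_L .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Gibbs state of $H(z)$. Let $\mathbf P'$ and $\mathbf P$ be the laws of the particle positions in $\Pi_z\otimes\Gamma$ and $\Pi_z\otimes G_+$. Relative entropy does not increase under a measurement \cite{OP}, so $S(\Gamma,G_+)\ge S(\mathbf P',\mathbf P)$. Therefore
\begin{align*}
\alpha(W_0+W(z))-\alpha\nu|z|^2&=S(\Gamma,G_+)+\beta\int V\de\mathbf P'\\
&\ge S(\mathbf P',\mathbf P)+\beta\int V\de\mathbf P'\ge-\ln\int e^{-\beta V}\de\mathbf P .
\end{align*}
By \eqref{eq:Prep}, this is \eqref{eq:measure}. Next, \eqref{eq:Vlower} gives $V\ge2Ln-C_L\eta$. For large $\eta$ we have
\[
\mathbf E_{z+\chi}e^{-2L\beta n}=\exp\big(-(1-e^{-2L\beta})\eta\|z+\chi\|_2^2\big)\le e^{-\alpha L|z|^2},
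\]
and \eqref{eq:largez} follows.
\end{proof}

In the next three statements, the constant $C$ depends on $v$ only through $A$, $B$ and $\|v\|_1$. How large $\eta$ must be may depend on $v$ in any way.

\begin{lemma}[Poisson fluctuations]\label{lem:Poisson}
Fix $K,R>0$. If $\|\phi\|_6\le R$ and $\eta$ is large, then
\[
\mathbf E_\phi\big[e^{-\beta V}1_{\{n\le K\eta\}}\big]\le\exp\big(-\alpha F(\phi)+C\alpha\delta\big).
\]
\end{lemma}

\begin{proof}
Write $\beta V=T+\ell(n)$, where
\[
T=g\sum_{i<j}\tv(x_i-x_j)\ge0,\qquad \ell(n)=-gBn(n-1)-\beta(\mu+\nu)n .
\]
Let $M=\eta\|\phi\|_2^2$. For $n\le K\eta$ we have $|\ell(n)-\ell(M)|\le C\beta|n-M|$. By the Cauchy--Schwarz inequality, the expectation in the lemma is at most
\begin{equation}\label{eq:CS}
e^{-\ell(M)}\big(\mathbf E_\phi e^{-2T}\big)^{1/2}\big(\mathbf E_\phi e^{2C\beta|n-M|}\big)^{1/2}.
\end{equation}
The variable $n$ is Poisson with mean $M\lesssim\eta$. Hence the last factor is $1+O(\beta\sqrt\eta)=1+O(\alpha^{-1/2})$. Moreover, $-\ell(M)\le\alpha B\|\phi\|_2^4+\alpha(\mu+\nu)\|\phi\|_2^2$.

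For the middle factor we adapt the proof of Janson's inequality \cite{Janson}. Let $r=\eta|\phi|^2$ and $\mathcal L(s)=\mathbf E_\phi e^{-sT}$. The Mecke formula \cite[Chapter~4]{LP} gives
\[
-\mathcal L'(s)=\frac g2\iint(\tv e^{-sg\tv})(x-y)\,\mathbf E_\phi\Big[e^{-sT}e^{-sg\sum_j(\tv(x-x_j)+\tv(y-x_j))}\Big]r(x)r(y)\de x\de y .
\]
Since $\tv\ge0$, the same formula also gives $\mathbf E_\phi[e^{-sT}\sum_j\tv(x-x_j)]\le(\tv*r)(x)\mathcal L(s)$. Using $e^{-a}\ge1-a$, we obtain
\[
-\frac{\mathcal L'(s)}{\mathcal L(s)}\ge\frac g2\iint(\tv e^{-sg\tv})(x-y)\,r(x)r(y)\de x\de y-sg^2\int(\tv*r)^2r .
\]
We integrate over $s\in[0,2]$ and use $1-e^{-2a}\ge2a-2\min\{a,a^2\}$ and Young's inequality. As $g\eta^2=\alpha$, the result is
\[
\tfrac12\ln\mathcal L(2)\le-\frac\alpha2D(|\phi|^2)-\alpha B\|\phi\|_2^4+\frac\alpha2\|\phi\|_4^4\int\min\{\tv,g\tv^2\}+\beta^2\eta\,\|\tv\|_1^2\|\phi\|_6^6 .
\]
Since $\beta^2\eta\sim\alpha^{-1}$, inserting these bounds into \eqref{eq:CS} proves the lemma.
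\end{proof}

We also need tail bounds for $\chi$. Shifting $(\omega_p)$ by a vector $e\in\ell^2$ shifts $\chi$ by a function $f$ with
\begin{equation}\label{eq:CM}
\alpha\big(k^2+\nu\|f\|_2^2\big)\le\|e\|_{\ell^2}^2 .
\end{equation}
By Sobolev's inequality, $\|\chi\|_6$ and $\|\chi\|_{H^{-1}}$ are therefore Lipschitz functions of $(\omega_p)$ with constant $C\alpha^{-1/2}$. We have $\bE\|\chi\|_6^6=6\varrho^3$ and $\bE\|\chi\|_{H^{-1}}^2\lesssim\alpha^{-1}$. Gaussian concentration \cite{Ledoux} thus gives, for $s>0$,
\begin{equation}\label{eq:tails}
\bP\big(\|\chi\|_6>C+s\big)+\bP\big(\|\chi\|_{H^{-1}}>C\alpha^{-1/2}+s\big)\le2e^{-c\alpha s^2}.
\end{equation}

\begin{lemma}[Gaussian fluctuations]\label{lem:Gauss}
Fix $R_0>0$. For $|z|\le R_0$ and large $\eta$,
\[
W_0+W(z)\ge\nu|z|^2+\bE\inf_f\big\{k^2+\nu\|f\|_2^2+F(z+f+\chi)\big\}-C\delta .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and \eqref{eq:Wick}, $\bE e^{-\alpha F(z+\chi)}\ge e^{-C_1\alpha}$. By \eqref{eq:Vlower} and \eqref{eq:tails} we can fix $K$ and $R$ so large that each of the events $\{n>K\eta\}$ and $\{\|z+\chi\|_6>R\}$ contributes at most $e^{-(C_1+1)\alpha}$ to the expectation in \eqref{eq:measure}. Lemma~\ref{lem:Poisson} then gives
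\[
W_0+W(z)\ge\nu|z|^2-\alpha^{-1}\ln\bE e^{-\alpha F(z+\chi)}-C\delta .
\]
Let $\bP'$ be the probability measure proportional to $e^{-\alpha F(z+\chi)}\bP$. Then
\[
-\ln\bE e^{-\alpha F(z+\chi)}=\alpha\int F(z+\chi)\de\bP'+S(\bP',\bP).
\]
Talagrand's inequality \cite{Tal} states, in our normalization, that the infimum of $\bE\sum_p|\omega_p'-\omega_p|^2$ over all couplings of $\omega'\sim\bP'$ and $\omega\sim\bP$ is at most $S(\bP',\bP)$. For any coupling of finite cost, the field built from $\omega'$ is $\chi+f$, where $f$ satisfies \eqref{eq:CM} with $e=\omega'-\omega$. Minimizing over $f$ inside the expectation proves the claim.
\end{proof}

\subsection{Lower bound for the effective potential}

\begin{proposition}[Lower bound]\label{prop:lower}
Fix $R_0>0$ and $0<\eps\le1/4$. For $|z|\le R_0$ and large $\eta$,
\[
W(z)\ge\inf_f\big\{\cE_{\tm}(z+f)-\eps k^2\big\}+X|z|^2-\frac C\eps\Big(\delta+\theta'|z|^2+\frac{|z|^4+b^2}\alpha\Big).
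\]
\end{proposition}

\begin{proof}
By \eqref{eq:tails}, the event
\[
\mathcal G=\{\|\chi\|_6\le C_2,\ \|\chi\|_{H^{-1}}\le\alpha^{-1/4}\}
\]
satisfies $\bP(\mathcal G^c)\le Ce^{-c\sqrt\alpha}$ for a suitable $C_2$. On $\mathcal G$ we have $F(z+\chi)\le C$. Since $F\ge-C$, the infimum in Lemma~\ref{lem:Gauss} can be restricted there to $k\le C$.

For such $f$ we put
\[
\tau=|z+f|^2-|z|^2,\qquad\xi_0=2\Re(\overline z\chi),\qquad\xi_1=2\Re(\overline f\chi),\qquad\xi=|\chi|^2-\varrho .
\]
Then $|z+f+\chi|^2=\varrho+|z|^2+\tau+\xi_0+\xi_1+\xi$. Expanding the quadratic form $D$, we find
\[
F(z+f+\chi)=F(z+\chi)+F_0(z+f)-F_0(z)+\mathcal R,
\]
where
\[
\mathcal R=\big(\hat v(0)|z|^2-b\big)\int\xi_1+D(\tau+\xi_1,\xi_0+\xi)+D\big(\tau+\tfrac12\xi_1,\xi_1\big).
\]
On $\mathcal G$, Sobolev's inequality gives $\|\tau\|_2+\|\xi_1\|_2\le Ck$, and duality gives $|\hat\xi_1(p)|\le C(1+|p|)k\|\chi\|_{H^{-1}}$. Hence, for every $P\ge1$,
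\[
\|v*\xi_1\|_2\le Ck\Big(\sup_{|p|>P}|\hat v(p)|+P^{5/2}\alpha^{-1/4}\Big).
\]
As $\hat v(p)\to0$ for $|p|\to\infty$, the last term of $\mathcal R$ is at most $\eps k^2/2$ in modulus for large $\eta$. The other two terms are bounded by $Ck\mathcal Y$, with
\[
\mathcal Y=(|z|^2+|b|)\|\chi\|_{H^{-1}}+|z|\,\|v*\chi\|_2+\|v*\xi\|_2 .
\]
Thus $|\mathcal R|\le\eps k^2+C\mathcal Y^2/\eps$, and on $\mathcal G$ we arrive at
\begin{multline}\label{eq:pathwise}
\nu|z|^2+\inf_f\big\{k^2+\nu\|f\|_2^2+F(z+f+\chi)\big\}\\
\ge\inf_f\big\{\cE_{\tm}(z+f)-\eps k^2\big\}+F(z+\chi)-F_0(z)-C\mathcal Y^2/\eps .
\end{multline}

On $\mathcal G^c$ the left-hand side is at least $\nu|z|^2-C$, while the infimum on the right is at most $\nu|z|^2+F_0(z)$. So \eqref{eq:pathwise} holds there with the additional error $C+|F(z+\chi)|$. Since $\bE F(z+\chi)^2\le C$, this error contributes $O(e^{-c\sqrt\alpha})$ to the expectation.

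It remains to take expectations. By \eqref{eq:Wick} we have $\bE F(z+\chi)-F_0(z)=W_0+X|z|^2$. Moreover,
\[
\bE\|\chi\|_{H^{-1}}^2\lesssim\alpha^{-1},\qquad\bE\|v*\chi\|_2^2=\theta',\qquad\bE\|v*\xi\|_2^2=\sum_p|\hat v(p)|^2(c*c)_p\le\delta .
\]
The proposition now follows from Lemma~\ref{lem:Gauss}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We pass to subsequences whenever convenient. We will use the entropy inequality
\begin{equation}\label{eq:entropy}
\int \psi\de Q\le S(Q,P)+\ln\int e^\psi\de P ,
\end{equation}
valid for probability measures $P,Q$ and functions $\psi\ge0$.

\subsection{The distribution of the zero mode}

Let $e(m)=\min\cE_m$ and $e(-\infty)=0$. For finite $m_*$ we define
\[
U(z)=\min_f\cE_{m_*}(z+f).
\]
By the coercivity in \eqref{eq:coercive} below, the minimizing $f$ are bounded in $H^1$ for $z$ in a bounded set. Hence $U$ is continuous. It is also radial, and its minimizers are the numbers $\int\phi$ with $\phi$ a minimizer of $\cE_{m_*}$.

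\begin{lemma}\label{lem:leading}
Let $t\to t_*\in[0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item If $m_*$ is finite, then $W\to U$ locally uniformly. The measure $P_t$ concentrates on the set of minimizers of $U(z)-2t_*\Re z$, and $\int e^{|z|^2}\de P_t\lesssim1$.
\item If $m_*=-\infty$, then $\langle a_0^*a_0\rangle=o(\eta)$.
\item In both cases, $\alpha^{-1}\ln(Z_0/Z_+)=-W_0-e(m_*)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_*$ be finite and $|z|\le R_0$. Proposition~\ref{prop:upper} and Lemma~\ref{lem:errors} give $W\le U+o(1)$. By coercivity, the infimum in Proposition~\ref{prop:lower} can be restricted to a bounded set in $H^1$. Hence $W\ge U-C\eps-o(1)$ for every $\eps$, and $W\to U$ locally uniformly. Since \eqref{eq:largez} controls large $z$, the rest of (a) follows from Laplace's method. So does (c), in view of Proposition~\ref{prop:cnumber}.

Now let $m_*=-\infty$, so that $\nu\to\infty$ and $\nu\lesssim\alpha^2$. For $|z|\le1$, Propositions~\ref{prop:upper} and \ref{prop:lower} together with \eqref{eq:Dpos} give
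\[
(\nu-C)|z|^2-o(1)\le W(z)\le(\nu+C)|z|^2+o(1).
\]
By \eqref{eq:largez}, the lower bound holds for all $z$. It follows that
\[
\int e^{-\alpha(W(z)-2t\Re z-j|z|^2)}\de z=e^{o(\alpha)}\qquad\text{for }j=0,1 .
\]
This proves (c). Proposition~\ref{prop:cnumber} gives $S(Q_t,P_t)\lesssim1$, so (b) follows from \eqref{eq:entropy} with $\psi=\alpha|z|^2$.
\end{proof}

The next lemma transfers moments of $P_t$ to the Gibbs state. The relative error remains small however fast $t$ tends to zero.

\begin{lemma}\label{lem:transfer}
Let $\mu$ and $t$ be bounded, and let $\sigma=\sigma(\eta)$ satisfy $\alpha^{-1/2}\lesssim\sigma\lesssim1$. Suppose that $\int e^{a|z|^2/\sigma^2}\de P_t\lesssim1$ for some $a>0$. Then
\begin{align}
\eta^{-1}\langle a_0^*a_0\rangle&=\int|z|^2\de P_t+o(\sigma^2),\label{eq:second}\\
\eta^{-1/2}\langle a_0\rangle&=\int z\de P_t+o\big(\sigma\min\{1,\alpha t\sigma\}\big).\label{eq:first}
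\end{align}
Moreover, $\int z\de P_t=\int|z|\,\cI(2\alpha t|z|)\de P_t$.
\end{lemma}

\begin{proof}
The last identity follows by integrating over the phase of $z$, since $W$ is radial.

By Proposition~\ref{prop:cnumber}, $S(Q_t,P_t)\to0$. Hence $Q_t-P_t\to0$ in total variation, by Pinsker's inequality. Applying \eqref{eq:entropy} with $\psi=\frac a2\sigma^{-2}|z|^21_{\{|z|>L\sigma\}}$, we get
\[
\sigma^{-2}\int_{|z|>L\sigma}|z|^2\de Q_t\le o(1)+Ce^{-aL^2/2}.
\]
Together with \eqref{eq:Husimi} and $\eta\sigma^2\to\infty$, this proves \eqref{eq:second}. It also proves \eqref{eq:first} with the error $o(\sigma)$. We may therefore assume that $s_\eta=\alpha t\sigma\to0$.

We claim that $Z_t$ is an even entire function of $t$ with nonnegative Taylor coefficients. If we restrict the quadratic form of $H_t$ to $\{\cN\le M\}$, the source is bounded and the Dyson series converges. Its odd terms vanish. Its even terms are nonnegative and increase with $M$, because $e^{-s(\cH-\mu\cN)}$, $a_0$ and $a_0^*$ preserve positivity in position space. By the min-max principle, the restricted partition functions increase to $Z_t<\infty$ for real $t$. The claim follows by monotone convergence.

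Now consider
\[
\Xi(s)=\frac{Z_{s/(\alpha\sigma)}}{Z_0},\qquad\Xi_1(s)=\frac{Z'_{s/(\alpha\sigma)}}{Z'_0}=\int I_0(2s|z|/\sigma)\de P_0 .
\]
The law of $|z|$ under $P_t$ arises from its law under $P_0$ by inserting the increasing weight $I_0(2\alpha t|z|)$. Thus the assumed moment bound holds for $P_0$ as well, and $\Xi_1$ is locally bounded, uniformly in $\eta$. By Proposition~\ref{prop:cnumber}, $\Xi-\Xi_1\to0$ locally uniformly on $\mathbb R$. Both functions have nonnegative Taylor coefficients, so they are uniformly bounded on complex discs. By Vitali's theorem, $\Xi-\Xi_1\to0$ on discs, together with all derivatives. Both functions are even and equal $1$ at $s=0$, and therefore
\[
\frac2\sigma\Big(\frac{\langle a_0\rangle}{\sqrt\eta}-\int z\de P_t\Big)=\frac{\mathrm d}{\mathrm ds}\big(\ln\Xi-\ln\Xi_1\big)\Big|_{s=s_\eta}=o(s_\eta).
\]
This is \eqref{eq:first}.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:N} and Theorem~\ref{thm:main}}

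\begin{proof}[Proof of Proposition~\ref{prop:N}]
We replace $\mu$ by $\mu+s$ and keep $\nu$ fixed. By \eqref{eq:W0}, this changes $W_0$ by $-s\varrho$. Lemma~\ref{lem:leading}(c) gives
\[
\alpha^{-1}\big(\ln Z_0(\mu+s)-\ln Z_0(\mu)\big)=s\varrho-e(m_*+s)+e(m_*)+o(1).
\]
The left-hand side is convex in $s$, and its derivative at $s=0$ is $N/\eta$. Since $e$ is nonincreasing, we get $N/\eta\ge\varrho-o(1)\gtrsim1$. The upper bound is Lemma~\ref{lem:apriori}. If $-\infty<m_*<m_0$, then $e(m)=-[m]_+^2/(2\hat v(0))$ near $m_*$. This function is differentiable, and the second claim follows from convexity and \eqref{eq:mtilde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $\gamma$ commutes with translations. It preserves positivity because $G_0$ does. Hence its largest Fourier multiplier is the one at $p=0$, that is, $\|\gamma\|=\langle a_0^*a_0\rangle_0$. If $m_*=-\infty$, all remaining claims follow from Lemma~\ref{lem:leading}(b) and $|\langle a_0\rangle|^2\le\langle a_0^*a_0\rangle$. So let $m_*$ be finite. We use Lemma~\ref{lem:leading}(a) and Lemma~\ref{lem:transfer} with $\sigma=1$.

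(a) The measure $P_0$ concentrates on $\{q_-\le|z|\le q_+\}$, and the claim follows from \eqref{eq:second}.

(b) For fixed $\lambda\ne0$, all limit points $t_*$ of $t$ lie in $[c|\lambda|,C|\lambda|]$. Let $z_*$ minimize $U(z)-2t_*\Re z$. Since $U$ is radial, $z_*\ge0$. From
\[
U(z_*)-2t_*z_*\le U(q_+)-2t_*q_+\qquad\text{and}\qquad U(z_*)\ge U(q_+)
\]
we get $z_*\ge q_+$. As $t_*\to0$, the points $z_*$ stay bounded and all their limit points minimize $U$. Hence $z_*\to q_+$, uniformly in the choice of the minimizer. Now apply \eqref{eq:second} and \eqref{eq:first}. The stated equivalence follows from (a), \eqref{eq:qpm} and $N\sim\eta$.

(c) Here $t\to0$, so $P_t$ concentrates on $\{q_-\le|z|\le q_+\}$. For $\kappa\le1$ the claim follows from \eqref{eq:second}. For $\kappa>1$ we note that $2\alpha t=h$. For $t>0$ the functions
\begin{equation}\label{eq:family}
r\mapsto\frac{r\,\cI(2\alpha tr)}{\min\{1,\alpha t\}}
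\end{equation}
are increasing and locally equicontinuous, and they lie between $c\min\{r,r^2\}$ and $C(r+r^2)$. Since $q_->0$, \eqref{eq:crossover} follows from \eqref{eq:first}. Finally, $h\sim|\lambda|\eta^{1/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

\begin{proof}[Proof of \eqref{eq:uniform}]
Let $u(z)=\cE_m(z)=\frac12\hat v(0)|z|^4-m|z|^2$. In the variable $z=w/\sqrt\eta$, the measure \eqref{eq:phi4} is the probability measure $P_t^*$ with density proportional to $e^{-\alpha(u(z)-2t\Re z)}$.

It suffices to find a scale $\sigma$ with $\alpha^{-1/2}\lesssim\sigma\lesssim1$ and the following two properties:
\begin{itemize}
\item $e^{a|z|^2/\sigma^2}$ has bounded expectation under $P_t$ and $P_t^*$ for some $a>0$;
\item the laws of $|z|/\sigma$ under $P_t$ and $P_t^*$ have the same limit, which is not the point mass at $0$.
\end{itemize}
Indeed, \eqref{eq:uniform} then follows from Lemma~\ref{lem:transfer} and the properties of \eqref{eq:family}, with $t$ replaced by $t\sigma$. Let $t\to t_*$.

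\emph{Case 1: $m_*>0$ or $t_*>0$.} By assumption $\hat v\ge0$. By Lemma~\ref{lem:Hartree}(b), the minimizers of $\cE_{m_*}(\phi)-2t_*\Re\int\phi$ are constant. Their modulus is the unique minimizer $r_*>0$ of $\cE_{m_*}(r)-2t_*r$ on $[0,\infty)$. Both $P_t$ and $P_t^*$ concentrate on $\{|z|=r_*\}$, and we take $\sigma=1$.

\emph{Case 2: $m_*\le0$ and $t_*=0$.} We choose $\nu=-m_*$, so that $b\to0$. Let $z_0$ be as in Lemma~\ref{lem:Hartree}(c). For $|z|\le z_0$ and $\eps=1/4$, the infimum in Proposition~\ref{prop:lower} equals $\cE_{\tm}(z)$. Combining this with Proposition~\ref{prop:upper} for $f=0$ and with \eqref{eq:mtilde}, we get
\begin{equation}\label{eq:fine}
\big|W(z)-u(z)-X|z|^2\big|\le C\delta+C(\theta'+\alpha^{-1})|z|^2+C\alpha^{-1}(|z|^4+b^2).
\end{equation}
Lemma~\ref{lem:errors} and the inequality $2\alpha^{-1/2}|z|^2\le\alpha^{-1}+|z|^4$ now give
\begin{equation}\label{eq:fine2}
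|W(z)-u(z)|\le o(1)\big(\alpha^{-1}+|z|^4\big)\qquad\text{for }|z|\le z_0 .
\end{equation}
Since $m_*\le0$, we have $U(z)\ge A|z|^4$. Lemma~\ref{lem:leading}(a) and \eqref{eq:largez} therefore imply
\begin{equation}\label{eq:outer}
W(z)\ge c|z|^2\qquad\text{for }|z|\ge z_0 .
\end{equation}

Let $\sigma_1\ge0$ be the minimizer of $u(r)-2tr$ on $[0,\infty)$, and define $\sigma_2>0$ by $\alpha(\sigma_2^4+[m]_-\sigma_2^2)=1$. We put
\[
\sigma=\max\{\sigma_1,\sigma_2\},\qquad\Theta=\alpha\big(\sigma^4+[m]_-\sigma^2\big)\ge1 .
\]
Then $\alpha^{-1/2}\lesssim\sigma\to0$ and $\Theta\lesssim\alpha\sigma^2$. The equation $\hat v(0)\sigma_1^3-m\sigma_1=t$, with $\sigma_1>0$ if $m>0$, shows that
\[
[m]_+\le\hat v(0)\sigma^2,\qquad t\le\hat v(0)\sigma^3+[m]_-\sigma .
\]
Hence the polynomials
\[
J_\eta(x)=\frac\alpha\Theta\big(u(\sigma x)-2t\sigma\Re x\big)=a_4|x|^4-a_2|x|^2-2a_1\Re x
\]
have bounded coefficients, with $a_4,a_1\ge0$ and $2a_4/\hat v(0)+[a_2]_-=1$. In particular $J_\eta(x)\ge c|x|^2-C$, and along a subsequence $J_\eta$ converges to a polynomial $J$ of the same form.

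Define $\widetilde J_\eta$ in the same way, with $W$ in place of $u$. By \eqref{eq:fine2}, $|\widetilde J_\eta-J_\eta|\le o(1)(1+a_4|x|^4)$ for $|x|\le z_0/\sigma$. Using \eqref{eq:outer} for the remaining $x$, we see that $\widetilde J_\eta\to J$ locally uniformly and that $\widetilde J_\eta(x)\ge c|x|^2-C$ on $\mathbb C$.

The densities of $x=z/\sigma$ under $P_t$ and $P_t^*$ are proportional to $e^{-\Theta\widetilde J_\eta}$ and $e^{-\Theta J_\eta}$. The quadratic lower bounds give the required moment bounds. If $\Theta$ has a finite limit, both densities converge to the same density, by dominated convergence.

If $\Theta\to\infty$, then $\sigma=\sigma_1$ for large $\eta$, so $r=1$ minimizes $J$ on $[0,\infty)$. This rules out $a_4=a_1=0$ in the limit, since then $J(r)=r^2$. Thus $J'(r)/r$ is strictly increasing, and $r=1$ is the only minimizer. By Laplace's method, $|x|\to1$ in probability under both measures.
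\end{proof}

\begin{proof}[Proof that the exponent $6/5$ is optimal]
Let $\mathcal K$ be the function with Fourier coefficients $(1+p^2)^{-1/4}$. Writing $\mathcal K$ as an integral of heat kernels shows that $0<\mathcal K(x)\lesssim|x|^{-5/2}$, where $|x|$ is the distance to $0$ on the torus. We take $v=1+\epsilon\mathcal K$ with a small $\epsilon>0$, together with $\mu=\hat v(0)$, $\beta=\beta_{\rm c}$ and $\lambda=\nu=0$. Condition \eqref{eq:super} holds with $A=B=1/2$, so the constant in \eqref{eq:fine} does not depend on $\epsilon$. The same is true of the constants below.

Since $c_p\sim(\alpha p^2)^{-1}$ for $0<|p|\le\alpha$, we have
\[
X\sim\epsilon\,\alpha^{-1/2},\qquad\theta'\lesssim\alpha^{-1}\ln\alpha .
\]
Splitting the integral at $|x|=(g\epsilon)^{2/5}$, we find $\int\min\{\tv,g\tv^2\}\lesssim g+\epsilon^{6/5}g^{1/5}$. Splitting the sum at $|p|=\alpha$ and using $\|c*c\|_2\le\|c\|_{4/3}^2\lesssim\alpha^{-3/2}$, we find
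\[
\sum_p|\hat v(p)|^2(c*c)_p\lesssim\alpha^{-2}+\epsilon^2\big(\alpha^{1/2}\|c*c\|_2+\alpha^{-1}\|c*c\|_1\big)\lesssim\alpha^{-2}+\epsilon^2\alpha^{-1}.
\]
Thus $\alpha\delta\le C\epsilon^{6/5}+o(1)$.

By \eqref{eq:fine}, the density of $x=\alpha^{1/4}z$ under $P_0$ is, for $|z|\le z_0$, proportional to
\[
\exp\Big(-\tfrac12\hat v(0)|x|^4-s|x|^2+O(\epsilon^{6/5})+o(1)(1+|x|^4)\Big),\qquad s=\alpha^{1/2}X\sim\epsilon .
\]
The region $|z|\ge z_0$ is negligible by \eqref{eq:outer}. Without the error terms, the second moment of this density has a strictly negative derivative at $s=0$, and $s=0$ corresponds to $P_0^*$. Lemma~\ref{lem:transfer} with $\sigma=\alpha^{-1/4}$ therefore gives
\[
\limsup_{\eta\to\infty}\frac{\langle a_0^*a_0\rangle_0}{\langle|w|^2\rangle_0^{\Phi^4}}\le1-c\epsilon+C\epsilon^{6/5},
\]
which is less than $1$ for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}

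\begin{proof}
Let $v$, $m_*$, $q$, $\eps$ and $\delta_0$ be as in Lemma~\ref{lem:example}. We take $\mu=m_*/(1-\kappa^{-3/2})$, $\beta=\kappa\beta_{\rm c}$ and $\nu=0$. Then $m=m_*$ and $q_+=q$. Let $\phi_1$ be a nonconstant minimizer of $\cE_{m_*}$, with its phase chosen such that $q_1=\int\phi_1\in(0,q)$. We may assume that $q_1+\delta_0<q-\delta_0$.

As $v$ is smooth, all error terms in Propositions~\ref{prop:upper} and \ref{prop:lower} are $O(\alpha^{-1})$. The lower bound and Lemma~\ref{lem:example}(b) give
\[
W(z)\ge e(m_*)+\tfrac12\hat v(0)(|z|^2-q^2)^2-C/\alpha\qquad\text{for }\big||z|-q\big|\le\delta_0 .
\]
The upper bound with the trial function $z\phi_1/q_1$ gives
\[
W(z)\le e(m_*)+C(|z|-q_1)^2+C/\alpha\qquad\text{for }\big||z|-q_1\big|\le\delta_0 .
\]
Hence the integral of $e^{-\alpha(W-e(m_*))}$ is at most $C\alpha^{-1/2}$ over the first annulus, and at least $c\alpha^{-1/2}$ over the second. Since $P_0$ concentrates on $\{|z|\le q\}$, it follows that
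\[
\liminf_{\eta\to\infty}P_0(|z|\le q-\delta_0)>0 .
\]
By \eqref{eq:second}, $\limsup\langle a_0^*a_0\rangle_0/\eta<q^2$. The theorem now follows from Theorem~\ref{thm:main}(a) and (b).
\end{proof}

\appendix
\section{Properties of the Hartree functional}\label{app}

By \eqref{eq:Dpos},
\begin{equation}\label{eq:coercive}
\cE_m(\phi)\ge\|\nabla\phi\|_2^2-m\|\phi\|_2^2+A\|\phi\|_2^4 .
\end{equation}
The map $\phi\mapsto D(|\phi|^2)$ is continuous on $L^4$, and $H^1$ embeds compactly in $L^4$. So every minimizing sequence of $\cE_m$ has a subsequence that converges in $H^1$ to a minimizer. With $\tau=|z+f|^2-|z|^2$, we will use the identity and the bound
\begin{equation}\label{eq:expand}
\begin{gathered}
\cE_m(z+f)=\cE_m(z)+k^2+\big(\hat v(0)|z|^2-m\big)\|f\|_2^2+\tfrac12D(\tau),\\
\|\tau\|_2\le C(|z|k+k^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:Hartree}
\begin{enumerate}[label=(\alph*)]
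\item For $m\le0$, the only minimizer of $\cE_m$ is $0$. For $m>0$, the minimizers form a compact set on which $\int\phi\ne0$.
\item If $\hat v\ge0$ and $t\ge0$, all minimizers of $\cE_m(\phi)-2t\Re\int\phi$ are constant.
\item There is $z_0>0$ such that $\cE_m(z+f)\ge\cE_m(z)+k^2/4$ for all $f$, provided that $|z|\le z_0$ and $m\le\pi^2$. For $m\le\min\{\pi^2,Az_0^2\}$, all minimizers of $\cE_m$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $m\le0$ follows from \eqref{eq:coercive}. For $m>0$, small constants have negative energy, so a minimizer $\phi$ is nonzero. The function $|\phi|$ is a minimizer too. Hence $\phi$ and $|\phi|$ are eigenfunctions of $-\Delta+v*|\phi|^2$ with eigenvalue $m$. The potential lies in $L^3$, so a nonnegative eigenfunction is the ground state, and the ground state is simple. Thus $\phi$ is a constant multiple of $|\phi|$, and $\int\phi\ne0$.

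(b) We have $D(|\phi|^2)\ge\hat v(0)\|\phi\|_2^4$ and $|\int\phi|\le\|\phi\|_2$. Replacing $\phi$ by the constant $\|\phi\|_2$ therefore lowers the functional by at least $\|\nabla\phi\|_2^2$.

(c) Poincar\'e's inequality gives $m\|f\|_2^2\le k^2/4$. If $k^2\ge\hat v(0)|z|^4$, then \eqref{eq:Dpos} gives
\[
\cE_m(z+f)\ge\tfrac34k^2-m|z|^2\ge\cE_m(z)+k^2/4 .
\]
Otherwise $|D(\tau)|\le C|z|^2k^2\le k^2$ if $z_0$ is small, and the claim follows from \eqref{eq:expand}. Finally, by \eqref{eq:coercive} a minimizer satisfies $A|\int\phi|^2\le A\|\phi\|_2^2\le[m]_+$, which proves the last statement.
\end{proof}

\begin{lemma}\label{lem:example}
There are an even $v\in C^\infty(\Lambda)$ with $\frac12\le v\le1$ and a number $m_*>0$ such that the following holds with $q=(m_*/\hat v(0))^{1/2}$.
\begin{enumerate}[label=(\alph*)]
\item The constant $q$ minimizes $\cE_{m_*}$. There are also nonconstant minimizers, and all of them satisfy $|\int\phi|<q$.
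\item There are $\eps,\delta_0\in(0,1/4]$ such that $\cE_m(z+f)-\eps k^2\ge\cE_m(z)$ for all $f$, provided that $\big||z|-q\big|\le\delta_0$ and $|m-m_*|\le\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell>0$ be small. Choose a smooth even function $0\le\vartheta\le1$ that equals $1$ for $|x|\le\ell$ and vanishes for $|x|\ge2\ell$, and put $v=1-\vartheta/2$. Then $\hat v(0)=1-O(\ell^3)$ and $|\hat v(p)|\le C\ell^3$ for $p\ne0$. Constants in this proof do not depend on $\ell$.

\emph{Choice of $m_*$.} For $\|\psi\|_2=1$, let $T=\|\nabla\psi\|_2^2$ and $d=D(|\psi|^2)/\hat v(0)$. Then
\begin{equation}\label{eq:ray}
\min_{M\ge0}\cE_m(\sqrt M\psi)=-\frac{[m-T]_+^2}{2\hat v(0)d},\qquad\text{attained at}\quad M=\frac{[m-T]_+}{\hat v(0)d}.
\end{equation}
So $\cE_m$, with $m>0$, has a constant minimizer exactly when $1-T/m\le\sqrt d$ for all $\psi$. This holds for small $m$ by Lemma~\ref{lem:Hartree}(c). A function $\psi$ supported in $\{|x|\le\ell/2\}$ has $D(|\psi|^2)=1/2$ and can be chosen with $T\le C\ell^{-2}$. The condition therefore defines an interval $(0,m_*]$ with $m_*\le C\ell^{-2}$.

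\emph{Local stability of the constant.} For $k\le1$ and $\big||z|-q\big|\le1$ we have
\[
D(\tau)\ge-C\ell^3\|\tau\|_2^2\ge-C\ell k^2 .
\]
We fix $\ell$ small. By \eqref{eq:expand},
\begin{equation}\label{eq:local}
\cE_m(z+f)\ge\cE_m(z)+k^2/2\qquad\text{if $k\le1$ and $(|z|,m)$ is close enough to $(q,m_*)$.}
\end{equation}
For $m>m_*$ no minimizer is constant. As $m\downarrow m_*$, a sequence of such minimizers converges in $H^1$ to a minimizer of $\cE_{m_*}$. By \eqref{eq:local}, this limit cannot be constant.

\emph{The mean of a nonconstant minimizer.} Let $\phi=\sqrt M\psi$ be a nonconstant minimizer of $\cE_{m_*}$. By \eqref{eq:ray} we have $m_*-T=m_*\sqrt d$, so $d<1$ and $M=q^2/\sqrt d$. Write $\psi=z+f$ and $s=\|f\|_2^2=1-|z|^2\in(0,1]$. Let $D_\vartheta$ be the form $D$ with $\vartheta$ in place of $v$. Since $|\psi|^2=1-s+\tau$ and $\int\tau=s$,
\[
2\hat v(0)(1-d)=D_\vartheta(|\psi|^2)-\int\vartheta=D_\vartheta(\tau)-s^2\int\vartheta\le D_\vartheta(\tau).
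\]
Here $\tau=|f|^2+2\Re(\overline zf)$, and the second summand has $L^2$ norm at most $2\sqrt s$. By Young's inequality,
\[
D_\vartheta(\tau)\le s^2+4\|\vartheta\|_2\,s^{3/2}+4\|\vartheta\|_1\,s\le(1+C\ell^{3/2})s .
\]
For small $\ell$ we conclude that $\sqrt d\ge d\ge1-\frac23s>1-s$. Hence $|\int\phi|^2=q^2(1-s)/\sqrt d<q^2$, which proves (a).

Suppose that (b) fails for $\eps=\delta_0=1/j$, for all large $j$. The violating functions $z_j+f_j$ are bounded in $H^1$ by \eqref{eq:coercive}, and they form a minimizing sequence for $\cE_{m_*}$. A subsequence converges in $H^1$ to a minimizer with $|\int\phi|=q$, which is constant by (a). Thus $\|\nabla f_j\|_2\to0$ along this subsequence, in contradiction to \eqref{eq:local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} C.~Boccato, A.~Deuchert and D.~Stocker, \emph{Upper bound for the grand canonical free energy of the Bose gas in the Gross--Pitaevskii limit}, SIAM J. Math. Anal. 56 (2024), 2611--2660.

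\bibitem{Bog} N.~N.~Bogoliubov, \emph{Lectures on Quantum Statistics, Vol.~2: Quasi-Averages}, Gordon and Breach, 1970.

\bibitem{BZ} E.~Br\'ezin and J.~Zinn-Justin, \emph{Finite size effects in phase transitions}, Nucl. Phys. B 257 (1985), 867--893.

\bibitem{DNN} A.~Deuchert, P.~T.~Nam and M.~Napi\'orkowski, \emph{A note on spontaneous symmetry breaking in the mean-field Bose gas}, arXiv:2501.19402.

\bibitem{DNN2} A.~Deuchert, P.~T.~Nam and M.~Napi\'orkowski, \emph{The Gibbs state of the mean-field Bose gas}, arXiv:2501.19396.

\bibitem{DNR} A.~Deuchert, M.~Napi\'orkowski and B.~Ruba, \emph{Random field approximation and local counting statistics for the weakly interacting thermal Bose gas}, arXiv:2609.12804.

\bibitem{DS20} A.~Deuchert and R.~Seiringer, \emph{Gross--Pitaevskii limit of a homogeneous Bose gas at positive temperature}, Arch. Ration. Mech. Anal. 236 (2020), 1217--1271.

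\bibitem{FP} M.~E.~Fisher and V.~Privman, \emph{First-order transitions breaking $O(n)$ symmetry: Finite-size scaling}, Phys. Rev. B 32 (1985), 447--464.

\bibitem{Gin} J.~Ginibre, \emph{On the asymptotic exactness of the Bogoliubov approximation for many boson systems}, Commun. Math. Phys. 8 (1968), 26--51.

\bibitem{Janson} S.~Janson, \emph{Poisson approximation for large deviations}, Random Structures Algorithms 1 (1990), 221--229.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Ledoux} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{LNR} M.~Lewin, P.~T.~Nam and N.~Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. 254 (2014), 570--621.

\bibitem{Liang} H.~Liang, \emph{An upper-symbol approach to $\Phi^4_d$ limits of Bose gases}, arXiv:2609.26518.

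\bibitem{LSY05} E.~H.~Lieb, R.~Seiringer and J.~Yngvason, \emph{Justification of $c$-number substitutions in bosonic Hamiltonians}, Phys. Rev. Lett. 94 (2005), 080401.

\bibitem{LSY07} E.~H.~Lieb, R.~Seiringer and J.~Yngvason, \emph{Bose--Einstein condensation and spontaneous symmetry breaking}, Rep. Math. Phys. 59 (2007), 389--399.

\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{OAI} OpenAI, \emph{Bose--Einstein condensation at positive temperature in the dilute hard-sphere gas}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Ruelle} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Suto} A.~S\"ut\H{o}, \emph{Equivalence of Bose--Einstein condensation and symmetry breaking}, Phys. Rev. Lett. 94 (2005), 080402.

\bibitem{Tal} M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996), 587--600.

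\end{thebibliography}

\end{document}
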